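\documentclass[aps,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\en}{\mathfrak{e}}

\begin{document}

\title{Exact spectral representation of high-spin black holes\\ with new variables and a new gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the truncation error that the field of a rapidly spinning black hole
causes in a spectral code. Spherical Kerr-Schild coordinates reduce this error,
but we prove that no axisymmetric gauge can eliminate it while the metric itself
is expanded. We instead expand the densitized inverse metric, in coordinates
with a spherical horizon. A Kerr black hole of any spin is then an exact
equilibrium of the discretized generalized harmonic system with $\ell\le3$ and
four radial points. With a higher density weight, static linear tides also have
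finite expansions. For the free data of a spin-0.99 binary, an error of
$10^{-8}$ on the horizon requires at least 7 times fewer angular grid points
than with superposed spherical Kerr-Schild. We also construct a spherical
version of the damped harmonic gauge, and prove that strong damping makes linear
coordinate distortions decay exponentially, uniformly in the spin. All results
are analytic, and no runtimes are measured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gravitational wave astronomy, which began with GW150914 \cite{GW150914}, relies
on numerical relativity for waveforms that include the merger of a binary black
hole (BBH). Events such as GW231123 \cite{GW231123} favor rapidly spinning
components, so waveform models must be calibrated at high spin, where
simulations are expensive. In a spectral code such as SpEC, one reason for the
expense is the large number of spherical harmonics needed near each black hole
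(BH).

Earlier work reduces this cost by changing coordinates. Standard initial data
superpose two BHs in Kerr-Schild (KS) coordinates \cite{Lovelace}. Harmonic data
evolve faster, but are limited to spins below about 0.7 \cite{Varma}. Ma
\textit{et al.}~\cite{Ma} traced this limit to poles of the metric at complex
$\cos\theta$, and reached spin 0.9 with modified harmonic coordinates. Chen,
Deppe, Kidder, and Teukolsky \cite{Chen} introduced spherical Kerr-Schild
(SphKS) coordinates and measured a speed-up of nearly 2 for a spin-0.99 binary.
To our knowledge this is the largest gain reported from a choice of coordinates
at that spin.

Two limitations remain. The expansion of the SphKS metric does not terminate,
and the single BH test of Ref.~\cite{Chen} keeps harmonics up to $\ell=22$.
Also, the damped harmonic (DH) evolution gauge \cite{SLS} deforms the horizon
early in the simulation. Delaying that gauge saved time but contaminated the
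waveforms, and Ref.~\cite{Chen} left a spherical version of it as an open
problem. Recent SpEC simulations still expand the metric and use the DH gauge
\cite{Chaudhary}.

In this paper we address both limitations by changing the expanded fields
together with the gauge. For a Kerr BH, geometric convergence is replaced by
zero truncation error at a small resolution that does not depend on the spin
(Theorem~\ref{thm:exact}). No axisymmetric gauge can achieve this with the usual
variables (Theorem~\ref{thm:nogo}). We extend the finite expansion to static
tides (Theorem~\ref{thm:tide}), bound the gain for binary free data
(Theorem~\ref{thm:binary}), and show that the new gauge restores the spherical
horizon after a small coordinate distortion (Theorem~\ref{thm:gauge}). These are
statements about resolution and linear gauge dynamics. We have run no
simulations, so we do not claim a measured speed-up over Ref.~\cite{Chen}.

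Several ingredients are known. The inverse Kerr metric has a single
angle-dependent denominator, which underlies Carter's separation of variables
\cite{Carter}. The densitized inverse metric has been evolved in
finite-difference harmonic codes, also with gauge terms that drive it toward a
reference solution \cite{Babiuc}. Its Kerr form in harmonic coordinates is not
polynomial \cite{Damgaard}. Well-balanced schemes preserve a Kerr solution that
is supplied in advance and subtracted \cite{Muzzolon}, whereas our
discretization contains no reference solution. The idea of proving stability
with a large damping parameter comes from work on constraint damping by Hintz
and Vasy \cite{HV} and by Hintz \cite{Hintz}. Hintz also uses a mode-stable
gauge on subextremal Kerr in Ref.~\cite{HintzKerr}.

Section~\ref{sec:tech} reviews the numerical setting. Section~\ref{sec:new}
introduces the coordinates, variables, and gauge. Section~\ref{sec:results}
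states and proves the results, apart from an energy estimate given in the
Appendix. We conclude in Sec.~\ref{sec:conclusion}.

Our conventions are as follows. (1) We set $G=c=1$. (2) A BH has mass $M$, spin
vector $\vec a$ with $a=\chi M$, and horizons at
$r_\pm=M\pm\sqrt{M^2-a^2}$. (3) Indices $a,b,\dots$ are spacetime indices and
$i,j,\dots$ are spatial. Components are Cartesian unless labeled by $r$,
$\theta$, or $\phi$. (4) The lapse, shift, spatial metric, and unit normal are
$\alpha$, $\beta^i$, $\gamma_{ij}$, and $n^a$, with $g=\det g_{ab}$ and
$\gamma=\det\gamma_{ij}$.

\section{Numerical techniques}\label{sec:tech}

\subsection{Binary-black-hole initial data}

The constraints are solved starting from a freely chosen conformal metric and
mean curvature. The superposed conformal metric is \cite{Lovelace}
\begin{equation}
 \bar\gamma_{ij}=\delta_{ij}+\sum_{X=A,B}W_X(\gamma^X_{ij}-\delta_{ij}),
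 \quad W_X=e^{-r_X^2/w^2},\label{eq:super}
\end{equation}
where $r_X$ is the coordinate distance from BH $X$. For equal masses at
separation $D$, the width used in Ref.~\cite{Chen} is $w=0.3D$.

\subsection{Generalized harmonic evolution system}

Generalized harmonic (GH) coordinates obey $\Box x^a=H^a$, where $\Box$ is the
scalar wave operator and $H^a$ is a given function of the coordinates and the
metric. The first-order system of Ref.~\cite{Lindblom} evolves
$V=(g_{ab},\Pi_{ab},\Phi_{iab})$, where $\Pi_{ab}=-n^c\partial_cg_{ab}$ and
$\Phi_{iab}=\partial_ig_{ab}$. It has the form
\begin{equation}
 \partial_tV+\mathcal A^i(V)\,\partial_iV=S(t,x,V),\label{eq:GH}
\end{equation}
and is symmetric hyperbolic for every such $H^a$. Derivatives of $H^a$ in $S$
are evaluated by the chain rule. The DH gauge is
\begin{equation}
 H^a_{\rm DH}=\mu\left[n^a\ln\frac{\sqrt\gamma}{\alpha}
 -\gamma^a{}_i\frac{\beta^i}{\alpha}\right].\label{eq:DH}
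\end{equation}
The stationary Kerr solution in this gauge is constructed numerically in
Ref.~\cite{VarmaScheel}.

\subsection{Computational domain}

Each BH is surrounded by shells, the innermost of which starts inside the
horizon. Each Cartesian component is expanded in spherical harmonics with
$\ell\le L$, using $2(L+1)^2$ angular points, and in radial polynomials of
degree at most $N$. We take the latter to be polynomials in $1/r$. The discrete
derivative $\mathsf D_i$ differentiates the interpolant, and all other
operations are pointwise.

Let $\omega$ be a point of the unit sphere. A function has \textit{degree} at
most $L$ if it contains only harmonics with $\ell\le L$. Equivalently, it is a
polynomial of degree at most $L$ in $\omega^i$. We measure the angular
truncation error by
\begin{equation}
 E_L(f)=\min_{\deg P\le L}\ \max_\omega|f(\omega)-P(\omega)|.
\end{equation}
A lower bound on $E_L$ applies to every way of choosing the spectral
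coefficients.

\section{New variables and gauge conditions}\label{sec:new}

\subsection{Spherical Kerr coordinates}

Take the spin along the $z$-axis, and write
\begin{equation}
 u=\cos\theta,\quad\Sigma=r^2+a^2u^2,\quad\Delta=r^2-2Mr+a^2 .
\end{equation}
Let $t$ be the KS time and $\phi$ the ingoing Kerr azimuth. In the coordinates
$(t,r,\theta,\phi)$ the volume element is $\Sigma\sin\theta$, and the inverse
metric is
\begin{align}
 \Sigma\,g^{-1}={}&-(\Sigma+2Mr)\,\partial_t^2+4Mr\,\partial_t\partial_r
 +\Delta\,\partial_r^2\nonumber\\
 &+2a\,\partial_r\partial_\phi+\partial_\theta^2
 +\sin^{-2}\!\theta\,\partial_\phi^2 .\label{eq:inv}
\end{align}
We define Cartesian coordinates by
\begin{equation}
 x^i=r\omega^i,\quad
 \omega=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta).\label{eq:coords}
\end{equation}
Both horizons are coordinate spheres. The SphKS coordinates differ only in
using the azimuth $\bar\phi=\phi+\arctan(a/r)$.

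In the coordinates \eqref{eq:coords} we have $\sqrt{-g}=\Sigma/r^2$,
$\partial_r=\omega^i\partial_i$, and
$a\partial_\phi=r(\vec a\times\omega)^i\partial_i$. The last two terms of
Eq.~\eqref{eq:inv} become $r^2P^{ij}\partial_i\partial_j$, with
$P^{ij}=\delta^{ij}-\omega^i\omega^j$. The density
$\gd^{ab}=\sqrt{-g}\,g^{ab}$ is therefore
\begin{subequations}\label{eq:gothic}
\begin{align}
 \gd^{tt}&=-1-\frac{2M}{r}-\frac{(\vec a\cdot\omega)^2}{r^2},\\
 \gd^{ti}&=\frac{2M}{r}\,\omega^i,\\
 \gd^{ij}&=\delta^{ij}+\Big(\frac{a^2}{r^2}-\frac{2M}{r}\Big)\omega^i\omega^j
 +\frac2r\,\omega^{(i}(\vec a\times\omega)^{j)} .
\end{align}
\end{subequations}
By rotational covariance this holds for every spin direction. Each component is
quadratic in $\omega$ and in $1/r$. The poles at $\Sigma=0$ have canceled
against the volume element.

The cancellation needs both the density and the spherical coordinates. In KS
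coordinates $\sqrt{-g}=1$, and nothing cancels. In SphKS coordinates
$\partial_r$ only gains a multiple of $\partial_{\bar\phi}$ that depends on $r$,
so the components remain quadratic in $\omega$, though not in $1/r$.

\subsection{Densitized variables}

For an integer $k\ge1$ we define $U=(\gd_k^{ab},F^{ab}_c)$ by
\begin{align}
 \gd_k^{ab}&=(-g)^{k/2}g^{ab},\\
 F_c^{ab}&=-(-g)^{k/2}\Big(g^{ad}g^{be}-\frac k2g^{ab}g^{de}\Big)\Phi_{cde},
\end{align}
where $\Phi_{tde}\equiv-\alpha\Pi_{de}+\beta^i\Phi_{ide}$. On a solution,
$F^{ab}_c=\partial_c\gd_k^{ab}$. The weight $k=1$ suffices for a Kerr BH, and
$k=3$ is useful for tides.

The pointwise map $V\mapsto U$ has a smooth inverse. Indeed,
$\det\gd_k=-(-g)^{2k-1}$ determines $g$ and hence $g_{ab}$, and $F_c$ is the
image of $\Phi_c$ under the Jacobian of the invertible map
$g_{ab}\mapsto\gd_k^{ab}$. Writing $\mathcal T=\partial U/\partial V$, we
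discretize Eq.~\eqref{eq:GH} as
\begin{equation}
 \partial_tU+\mathcal T\mathcal A^i\mathcal T^{-1}\,\mathsf D_iU=\mathcal TS.
 \label{eq:scheme}
\end{equation}
The continuum equations are equivalent to Eq.~\eqref{eq:GH}. They are symmetric
hyperbolic, with the same characteristic speeds and constraint damping. An
existing code may even keep $V$ as its stored variable, replacing
$\mathsf D_iV$ by $\mathcal T^{-1}\mathsf D_iU$ and applying filters and
interpolation to $U$.

\subsection{Spherical damped harmonic gauge}

We next need an evolution gauge that keeps these coordinates. Since
$\sqrt{-g}\,\Box x^a=\partial_b\gd^{ab}$, Eq.~\eqref{eq:gothic} gives
\begin{equation}
 \sqrt{-g}\,\Box t=\frac{2M}{r^2},\quad
 \sqrt{-g}\,\Box x^i=\frac{2(\vec a\times\omega)^i-2M\omega^i}{r^2}.
\end{equation}
It also gives $\gd^{tj}\omega_j=2M/r$ and
$P^i{}_l\gd^{lj}\omega_j=(\vec a\times\omega)^i/r$. Every Kerr BH therefore
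satisfies $\Box x^a=H_0^a$, where
\begin{equation}
 H_0^t=\frac{g^{tj}\omega_j}{r},\quad
 H_0^i=\frac{2P^i{}_lg^{lj}\omega_j-\omega^ig^{tj}\omega_j}{r}.
\end{equation}
This source function contains neither $M$ nor $\vec a$.

We add a damping term that vanishes on the target BH:
\begin{equation}
 H^a=H_0^a+\mu\left[n^a\ln\frac{\hat\alpha\,(\gamma/\hat\gamma)^{c^2/2}}{\alpha}
 -\gamma^a{}_i\frac{\beta^i-\hat\beta^i}{\alpha}\right].\label{eq:gauge}
\end{equation}
Here
\begin{gather}
 \hat\alpha^2=\frac{\Sigma}{\Sigma+2Mr},\qquad
 \hat\beta^i=\frac{2Mr\,\omega^i}{\Sigma+2Mr},\nonumber\\
 \hat\gamma=\frac{\Sigma(\Sigma+2Mr)}{r^4},\qquad c(r)=\frac{M}{r+3M}.
\end{gather}
The hatted quantities are the Kerr values. With a flat reference and $c=1$, the
damping term is Eq.~\eqref{eq:DH}. A general constant exponent appears in
Ref.~\cite{LS}. As the Appendix shows, $c$ is the speed relative to $n^a$ at
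which strongly damped gauge perturbations travel. We choose it small enough
that they all drift into the BH.

For a moving BH we evaluate Eq.~\eqref{eq:gauge} in the rest frame and transform
$H^a$ as a vector. The source contains no derivatives of the metric, so
symmetric hyperbolicity is retained.

\section{Results}\label{sec:results}

\subsection{Single black hole}

We allow the inertial coordinates to be any Poincar\'e transform of $(t,x^i)$
whose time slices are spacelike.\footnote{For a boost with velocity $v$ and
$r\ge M$, Eq.~\eqref{eq:gothic} gives
$\gd^{tt}+2v_i\gd^{ti}+v_iv_j\gd^{ij}\le-1+3v^2$. Every $|v|<1/\sqrt3$ is thus
allowed.} The rest-frame $x^i$ serve as grid coordinates, so the grid map is
affine. We assume that boundary terms vanish on the exact solution, and that
any filter leaves modes of degree at most $2k+1$ unchanged.

\begin{theorem}\label{thm:exact}
Let $a\le M$, with any spin direction, and use the gauge \eqref{eq:gauge} with
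any $\mu\ge0$. If $L\ge2k+1$ and $N\ge2k+1$, the grid values of the Kerr
solution are an exact time-independent solution of the scheme
\eqref{eq:scheme}. All GH constraints, evaluated with $\mathsf D_iU$, vanish at
every grid point.
\end{theorem}

\begin{proof}
In the rest frame,
$\gd_k^{ab}=[1+(\vec a\cdot\omega)^2/r^2]^{k-1}\gd^{ab}$ has degree at most $2k$
in $\omega$ and in $1/r$. We have $F_t^{ab}=0$. Because
$\partial_i(1/r)=-\omega_i/r^2$ and $\partial_i\omega^j=P_i{}^j/r$, the fields
$F_i^{ab}$ have degree at most $2k+1$ in both. The inertial components are
constant linear combinations of the rest-frame components. They obey the same
bounds and are time independent on the grid.

Thus $U$ equals its interpolant, and $\mathsf D_iU=\partial_iU$ at every grid
point. All other operations are pointwise, so the discrete equations and
constraints coincide there with the continuum ones. Kerr satisfies the latter,
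since it is a vacuum solution that obeys Eq.~\eqref{eq:gauge}.
\end{proof}

For $k=1$, a grid of $32\times4=128$ points represents a shell of any thickness
exactly. Any Runge-Kutta method preserves this equilibrium, apart from roundoff.
When $\mu=0$, one discrete system has all these BHs as equilibria, whatever
their masses and spins.

For a general field $U=U_{\rm Kerr}+\delta U$, linearity gives
\begin{equation}
 \mathsf D_iU-\partial_iU=\mathsf D_i\,\delta U-\partial_i\,\delta U.
\end{equation}
The required resolution is therefore set only by the deviation from Kerr.

\subsection{Comparison with other gauges}

We first compute the error of SphKS exactly.

\begin{proposition}\label{prop:sph}
In SphKS coordinates with $a>0$, on the sphere of radius $r$ and for $L\ge2$,
\begin{equation}
 E_L(\delta^{ij}\gamma_{ij})=\frac{Ma^2}{r^3}\,\rho_0^{-2\lfloor L/2\rfloor},
 \quad\rho_0=\frac{r+\sqrt{r^2+a^2}}{a}.
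\end{equation}
\end{proposition}

\begin{proof}
The diagonal spherical components are
\begin{align}
 \gamma_{rr}&=\frac{\Sigma}{r^2+a^2}+\frac{2Mr\Sigma}{(r^2+a^2)^2},\qquad
 \gamma_{\theta\theta}=\Sigma,\nonumber\\
 \gamma_{\bar\phi\bar\phi}&=\Big(r^2+a^2
 +\frac{2Mra^2\sin^2\theta}{\Sigma}\Big)\sin^2\theta .
\end{align}
With $m=M/r$, $e=a^2/r^2$, and $s=(\vec a\cdot\omega)^2/r^2$, this gives
\begin{align}
 \delta^{ij}\gamma_{ij}={}&2+s+e+\frac{1+s}{1+e}\nonumber\\
 &+\frac{2m(1+s)}{(1+e)^2}+\frac{2m(e-s)}{1+s}.\label{eq:trace}
\end{align}
The trace is a quadratic in $u$ plus $2M(r^2+a^2)/(r\Sigma)$. Averaging over
rotations about the spin axis and over $u\to-u$ does not increase the error of
an approximant. We may therefore use polynomials of degree
$n=\lfloor L/2\rfloor$ in $y=2u^2-1$. Now $\Sigma=a^2(y+b)/2$ with
$b=1+2r^2/a^2$. By Chebyshev's formula \cite{Achieser}, the best error of degree
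$n$ for $1/(y+b)$ on $[-1,1]$ is $(b-\sqrt{b^2-1})^n/(b^2-1)$. Substituting
$b-\sqrt{b^2-1}=\rho_0^{-2}$ and $b^2-1=4r^2(r^2+a^2)/a^4$ gives the result.
\end{proof}

On the horizon of a spin-0.99 BH, $\rho_0\approx2.679$. Another gauge might do
better, but the next theorem limits the possible gain. It covers every
axisymmetric slicing, coordinate system, and horizon-fitted grid map. In
particular it applies to an unboosted BH in all the gauges of
Refs.~\cite{Varma,Ma,Chen,VarmaScheel}.

\begin{theorem}\label{thm:nogo}
Let $0<\chi<1$, and take any coordinates that are regular on the future horizon.
Let $x^i=X^i(\omega)$ smoothly parametrize a constant-time section of the
horizon, in such a way that the axial symmetry rotates $\omega$ about the
$z$-axis. Suppose that $X^i(\omega)$ and $\gamma_{ij}(X(\omega))$ all have
$E_L=O(\rho^{-L})$ for some $\rho>1$. Then
\begin{equation}
 \frac{\rho-\rho^{-1}}{2}\le\coth\frac{\arcsin\chi}{2C_0},\quad
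 C_0=\frac{\Gamma(1/4)^4}{4\pi^2}\approx4.377 .
\end{equation}
In particular, their expansions cannot all terminate. For $\chi=0.99$ the bound
gives $\rho<12.5$.
\end{theorem}

\begin{proof}
Each of the given functions is a sum of terms $P_L$ of degree at most $L$ and
size $O(\rho^{-L})$. By Bernstein's inequality on great circles, the tangential
derivatives of $P_L$ are $O(L\rho^{-L})$. On the circle
$\omega=(\sin\vartheta,0,\cos\vartheta)$, the function $P_L$ and its derivatives
along and across the circle are trigonometric polynomials of degree at most $L$.
Such polynomials grow by at most $e^{L|{\rm Im}\,\vartheta|}$ off the real axis.
The induced metric on this circle therefore extends holomorphically to
$|{\rm Im}\,\vartheta|<\ln\rho$.

Let $\mathcal N$ be the squared norm of the axial Killing vector. Let
$\mathcal G$ be the squared ratio of the induced area element to that of the
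unit sphere. Both are even and periodic in $\vartheta$. They are thus
holomorphic in $y=\cos\vartheta$ inside the ellipse with foci $\pm1$ and
semiminor axis $b=(\rho-\rho^{-1})/2$. This ellipse contains the disk $|y|<b$.
We may assume $b>1$, since otherwise the bound is trivial.

Put $Z=(r_+^2+a^2)^2$. Every horizon section has area element
$\sqrt Z\,du\,d\phi$. By symmetry $u$ is a function of $y$, and it runs between
$-1$ and $1$. For real $y$,
\begin{equation}
 \mathcal N=\frac{Z(1-u^2)}{r_+^2+a^2u^2},\qquad
 \mathcal G=Z\Big(\frac{du}{dy}\Big)^2 .
\end{equation}
Hence $p=u^2=(Z-r_+^2\mathcal N)/(Z+a^2\mathcal N)$ extends meromorphically to
the disk, where
\begin{equation}
 Zp'^2=4p\,\mathcal G,\qquad\mathcal N(r_+^2+a^2p)=Z(1-p).
\end{equation}
By the first identity $p$ has no poles, because a pole of order $n$ would have
order $2n+2$ on the left and at most $n$ on the right. The same identity shows
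that any zero of $p$ at which $\mathcal G\ne0$ is double. By the second
identity, $p$ omits the value $-r_+^2/a^2$.

Let $\lambda(u)|du|$ be the complete metric of curvature $-1$ on
$\mathbb C\setminus\{\pm ir_+/a\}$. Since $\lambda$ is even,
$\tilde\lambda(y)=\lambda(\sqrt p)\,|\mathcal G/Z|^{1/2}$ is single valued and
continuous on the disk. Wherever it is nonzero, $p$ has a local holomorphic
square root $u$, and $\tilde\lambda=\lambda(u)|u'|$ has curvature $-1$. Ahlfors'
lemma \cite{Ahlfors} states that such a metric is bounded by the Poincar\'e
metric, so $\tilde\lambda\le2b/(b^2-|y|^2)$. Integrating over $-1\le y\le1$
gives
\begin{equation}
 \int_{-1}^1\lambda(u)\,du\le4\,{\rm artanh}(1/b).
\end{equation}

The map $u\mapsto(au-ir_+)/(au+ir_+)$ sends the twice-punctured plane onto
$\mathbb C\setminus\{0,1\}$. It sends $[-1,1]$ to an arc of the unit circle of
length $4\arctan(a/r_+)=2\arcsin\chi$. On the unit circle, the complete metric
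of curvature $-1$ on $\mathbb C\setminus\{0,1\}$ has density at least $1/C_0$
\cite{Hempel}. The integral is therefore at least $2\arcsin\chi/C_0$, which
proves the bound.
\end{proof}

With the usual variables, the convergence is thus at best geometric in every
such gauge. Theorem~\ref{thm:exact} cannot be obtained from a choice of
axisymmetric coordinates alone.

\subsection{Tidally perturbed black hole}

A BH in a binary is tidally deformed, and the deformation has its own poles at
$\Sigma=0$. We now show that the weight $k=3$ removes them at linear order.

Tidal metrics are commonly constructed in the ingoing radiation gauge
\cite{Yunes,Cocco}. Define $\zeta=r-iau$ and
\begin{align}
 l&=\partial_r+\Delta^{-1}\big[(r^2+a^2+2Mr)\partial_t+2a\partial_\phi\big],
 \nonumber\\
 m&=\partial_\theta+\frac{i}{\sin\theta}\partial_\phi+ia\sin\theta\,\partial_t .
\end{align}
Write $\mathcal D=l^a\partial_a$ and $\mathcal L_n=m^a\partial_a+n\cot\theta$.
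The reconstruction theorem of Chrzanowski, Cohen, and Kegeles \cite{CCK,Berens}
states that a solution $\Psi$ of the vacuum Teukolsky equation of spin weight
$-2$ generates the trace-free vacuum perturbation
\begin{align}
 h^{ab}={}&-{\rm Re}\,\frac1{\bar\zeta^2}\bigg\{
 l^al^b\Big(\mathcal L_1-\frac{2ia\sin\theta}{\zeta}\Big)\mathcal L_2\nonumber\\
 &-2l^{(a}m^{b)}\Big(\mathcal D\mathcal L_2
 +\frac{a^2\sin2\theta\,\mathcal D-2r\mathcal L_2}{\Sigma}\Big)\nonumber\\
 &+m^am^b\Big(\mathcal D-\frac2\zeta\Big)\mathcal D\bigg\}\Psi .\label{eq:IRG}
\end{align}
We take $\Psi$ to be $\Delta^2$ times a function that is smooth across $r_+$.
Then $h^{ab}$ is smooth there too.

\begin{theorem}\label{thm:tide}
Let $\Psi$ be a separated mode with frequency $\sigma$ and multipole index $j$.
Expand $\gd_3^{ab}$ for the metric $g_{ab}+\epsilon h_{ab}$ through first order
in $\epsilon$. On each sphere $r>r_-$, the following hold.

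(i) If $\sigma=0$, every component has degree at most $j+6$.

(ii) For any complex $\sigma$, every component has $E_L=O(\rho^{-L})$ for all
$\rho>1$.
\end{theorem}

\begin{proof}
Since $h$ is trace free, $\gd_3^{ab}=r^{-6}\Sigma^3(g^{ab}-\epsilon h^{ab})$ to
this order. The first term has degree at most 6. Using $\Sigma=\zeta\bar\zeta$,
\begin{align}
 \Sigma^3h^{ab}={}&-{\rm Re}\,\zeta^2\Big\{
 l^al^b(\Sigma\mathcal L_1-2ia\bar\zeta\sin\theta)\mathcal L_2\nonumber\\
 &-2l^{(a}m^{b)}(\Sigma\mathcal D\mathcal L_2+a^2\sin2\theta\,\mathcal D
 -2r\mathcal L_2)\nonumber\\
 &+m^am^b(\Sigma\mathcal D-2\bar\zeta)\mathcal D\Big\}\Psi .\label{eq:IRG3}
\end{align}
No angle-dependent denominator remains.

Extend the notion of degree to spin-weighted harmonics. Spin weights add in
products, and so do bounds on degrees. The function $\zeta$ and the Cartesian
components of $l$ have weight 0 and degree at most 1. The function $\sin\theta$
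and the Cartesian components of $m$ have weight 1 and degree 1. The operator
$\mathcal D$ preserves the weight and does not raise the degree. On a static
function of weight $-n$, the operator $\mathcal L_n$ is the spin-raising
operator up to sign, and it does not raise the degree either.

For $\sigma=0$, the angular part of $\Psi$ is a spin-weighted spherical harmonic
of degree $j$. Each term of Eq.~\eqref{eq:IRG3} has total weight 0. Its degree
exceeds $j$ by at most 2 from $\zeta^2$, 2 from the vectors, and 2 from the
remaining coefficient. This proves (i).

For general $\sigma$, the angular part is $Y(\theta,\phi)f(u)$, where $Y$ is the
lowest harmonic of weight $-2$ with the given azimuthal number. The function $f$
is analytic near $[-1,1]$, and it solves a linear differential equation whose
only finite singular points are $u=\pm1$. Hence $f$ is entire. By the product
rule, each component of Eq.~\eqref{eq:IRG3} is the real part of
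$Q_0f+Q_1f'+Q_2f''$, with $Q_n$ polynomials in $\omega$. Truncating the Taylor
series of $f$ proves (ii).
\end{proof}

A BH of any spin in a static quadrupolar tide thus needs only $L=8$ at linear
order, or $L=9$ for the derivatives $F_c^{ab}$. The theorem applies in the
radiation gauge. An evolution in the gauge \eqref{eq:gauge} need not keep the
perturbation in that form.

\subsection{Spin-0.99 binary-black-hole free data}

For a binary we superpose the densities. Let $f^{ab}=\gd^{ab}-\eta^{ab}$ be
given by Eq.~\eqref{eq:gothic}, and set
\begin{equation}
 \gd^{ab}_{\rm sup}=\eta^{ab}+W_Af_A^{ab}+W_Bf_B^{ab}.\label{eq:newsuper}
\end{equation}
The conformal metric and mean curvature follow pointwise from this field and its
derivatives.\footnote{For $0\le W\le1$, put $s_W=1+W(\vec a\cdot\omega)^2/r^2$.
Then $\det(\eta+Wf)=-s_W^2-(s_W+2WM/r)W(1-W)|\vec a\times\omega|^2/r^2\le-1$, and
$\eta^{tt}+Wf^{tt}\le-1$. At each point one of the two BHs contributes only
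$O(M/D)$. For large enough $D$, Eq.~\eqref{eq:newsuper} therefore defines a
Lorentzian metric with spacelike slices wherever $r_A\ge M_A$ and $r_B\ge M_B$.}
We omit the boosts in both superpositions.

\begin{theorem}\label{thm:binary}
Let $D\ge10M_B$, with arbitrary spins. On a sphere $r_A=r<D/2$, and for $L\ge2$,
every component of Eq.~\eqref{eq:newsuper} satisfies
\begin{equation}
 E_L(\gd^{ab}_{\rm sup})\le\tau_L\equiv\frac{14M_B}{D}\,e^{-D^2/(4w^2)}\,
 \frac{(2r/D)^{L+1}}{1-2r/D}.\label{eq:upper}
\end{equation}
For $a_A>0$, the superposed SphKS data of Eq.~\eqref{eq:super} satisfy
\begin{equation}
 \max_iE_L(\bar\gamma_{ii})\ge
 \frac{W_AM_Aa_A^2}{3r^3}\,\rho_0^{-2\lfloor L/2\rfloor}-\tau_L ,\label{eq:lower}
\end{equation}
where $\rho_0$ is evaluated for BH $A$.
\end{theorem}

\begin{proof}
The weight $W_A$ is constant on the sphere, so $W_Af_A$ has degree at most 2.
It remains to bound the companion. Place $A$ at the origin and $B$ at $\vec d$,
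and continue along the complex ray $x=z\omega$ with $|z|\le D/2$. If $\psi$ is
the angle between $\omega$ and $\vec d$, then
\begin{equation}
 r_B^2=(D-ze^{i\psi})(D-ze^{-i\psi}).
\end{equation}
The moduli $d_\pm$ of these factors lie in $[D/2,3D/2]$. Hence $r_B$ is
holomorphic, with $|r_B|\ge D/2$. The vector $\omega_B=(x-\vec d)/r_B$ obeys
\begin{equation}
 \sum_i|\omega_B^i|^2=\frac{d_+^2+d_-^2}{2d_+d_-}\le\frac53 .
\end{equation}
Also,
\begin{equation}
 {\rm Re}\,r_B^2\ge2\big(|{\rm Re}\,z|-D/2\big)^2+D^2/4,
\end{equation}
so $|W_B|\le e^{-D^2/(4w^2)}$.

Put $\varepsilon=2M_B/D\le1/5$. Each component of Eq.~\eqref{eq:gothic} gives
$|f_B^{ab}|\le\frac53(4\varepsilon+\varepsilon^2)\le7\varepsilon$. The
coefficient of $z^n$ in $W_Bf_B^{ab}$ is a polynomial of degree $n$ in $\omega$.
By Cauchy's estimate it is at most $7\varepsilon e^{-D^2/(4w^2)}(2/D)^n$. Summing
over $n>L$ at $z=r$ proves Eq.~\eqref{eq:upper}.

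For SphKS, apply Eq.~\eqref{eq:trace} to BH $B$ on the same disk. There
$|m|\le\varepsilon$, $|e|\le\varepsilon/5$, and $|s|\le\varepsilon/3$, which
gives $|\delta^{ij}\gamma^B_{ij}-3|\le4\varepsilon$. By the same Cauchy estimate,
$B$ changes $E_L(\delta^{ij}\bar\gamma_{ij})$ by less than $\tau_L$. The
contribution of $A$ is given by Proposition~\ref{prop:sph}. Finally, one of the
three diagonal components carries at least a third of the error of the trace.
\end{proof}

The bound \eqref{eq:upper} does not depend on either spin. We evaluate both
bounds for the spin-0.99 binary of Ref.~\cite{Chen}. In units of the total mass,
we take $M_A=M_B=1/2$, $D=11.577$, $w=0.3D$, and $r=r_+\approx0.5705$. Then
\begin{align}
 E_L(\gd^{ab}_{\rm sup})&\le0.042\times0.0986^{L+1},\\
 \max_iE_L(\bar\gamma_{ii})&\ge0.214\times2.679^{-2\lfloor L/2\rfloor}-\tau_L .
\end{align}
Table~\ref{tbl:binary} lists the resulting resolutions. At each listed
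tolerance, the new data need at least 6.5 times fewer angular points.

\begin{table}
\caption{Angular resolution on the horizon of one BH for the spin-0.99 free
data, from Theorem~\ref{thm:binary}. The SphKS entries are necessary and the new
entries are sufficient, so the ratio of grid points is a lower bound.}
\label{tbl:binary}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 &\multicolumn{2}{c}{SphKS}&\multicolumn{2}{c}{This paper}&\\
 Tolerance&$L$&Points&$L$&Points&Ratio\\\hline
 $10^{-6}$&14&450&4&50&9.0\\
 $10^{-8}$&18&722&6&98&7.3\\
 $10^{-10}$&22&1058&8&162&6.5\\
 $10^{-12}$&28&1682&10&242&6.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

Each error is measured in the fields that the method expands. Converting
$\gd^{ab}$ back to the metric changes a small error by a factor independent of
$L$. A factor of 100 would add 2 to our values of $L$, and all the ratios would
still exceed 4. The comparison concerns the free data, and does not bound the
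correction produced by solving the constraints.

\subsection{Stability of the spherical gauge}

By Theorem~\ref{thm:exact}, the spherical coordinates are an equilibrium of the
gauge \eqref{eq:gauge}. We now show that they attract nearby coordinates. Change
coordinates on Kerr to $x^a+\epsilon\xi^a$. To first order, the metric
components change by $-2\epsilon\nabla_{(a}\xi_{b)}$, and the horizon moves to
radius $r_++\epsilon\,\omega_i\xi^i$. The new coordinates satisfy
Eq.~\eqref{eq:gauge} to this order if
\begin{equation}
 \Box\xi^a=\xi^b\partial_b\hat H^a
 -2\,\frac{\partial H^a}{\partial g_{bc}}\,\nabla_{(b}\xi_{c)}.\label{eq:lin}
\end{equation}
Here $\hat H^a(x)$ is the value of $H^a$ on Kerr, and $\Box$ acts on each
component as a scalar. In units $M=1$, define
\begin{equation}
 \mathcal E(t)=\int_{r_1\le r\le R}
 \big(\mu^{-1}|\partial\xi|^2+\mu|\xi|^2\big)\,d^3x,
\end{equation}
where $\partial\xi$ includes the time derivative.

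\begin{theorem}\label{thm:gauge}
For each $R>2$ there are positive constants $\mu_0$, $T$, and $C$ with the
following property. Let $0\le\chi\le1$ and $1\le r_1\le r_+$, and let $\mu>\mu_0$
be constant. Every smooth solution of Eq.~\eqref{eq:lin} on $r_1\le r\le R$ with
$\xi^a=0$ at $r=R$ satisfies, for $t\ge0$,
\begin{equation}
 \mathcal E(t)\le C\,e^{-(\mu/\mu_0-1)(t-T)}\,\mathcal E(0).
\end{equation}
No condition is imposed at the excision surface $r=r_1$.
\end{theorem}

The proof is in the Appendix. The constants are independent of the spin, and the
decay rate can be made as large as desired by increasing $\mu$. By the trace
inequality, the $L^2$ norm of the horizon distortion $\omega_i\xi^i$ also decays
exponentially. This gives the spherical damped harmonic gauge requested in
Ref.~\cite{Chen} for a single BH, at linear order in the coordinate distortion.

\section{Conclusion}\label{sec:conclusion}

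We have shown that the angular cost of representing a spinning BH comes from the
choice of variables as well as the choice of coordinates. Expansions of the
metric converge at best geometrically in every axisymmetric gauge. The densitized
inverse metric in spherical Kerr coordinates has a finite expansion, and makes
Kerr an exact discrete equilibrium on 128 grid points for every spin. The
expansion remains finite under static linear tides when the weight is raised
to 3. For the spin-0.99 free data, the number of angular points falls by at
least a factor of 6.5 relative to SphKS at the tolerances considered.

Three questions remain before this becomes a faster BBH simulation. First, an
exact equilibrium need not be numerically stable, and the extra pointwise
algebra in Eq.~\eqref{eq:scheme} has a cost. Both must be tested in a code.
Second, Theorem~\ref{thm:gauge} treats pure gauge perturbations on a finite
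shell, and we have not evaluated $\mu_0$. A large value would make the equations
stiff. Third, a binary requires a copy of Eq.~\eqref{eq:gauge} around each BH,
blended smoothly into the DH gauge. Such a blend is still symmetric hyperbolic,
but we have not analyzed its behavior during the inspiral and merger.

\appendix*
\section{Proof of Theorem~\ref{thm:gauge}}

We set $M=1$ and take $\mu\ge1$. The background is smooth on the compact set
$0\le a\le1$, $1\le r\le R$. All constants below, including those in $O(\cdot)$,
therefore depend only on $R$. Note that $c\le1/4$.

\subsection*{The linearized equation}

Let $e_0=n$, and let $e_I$ ($I=1,2,3$) be the orthonormal frame obtained from
$\partial_i$ by the Gram-Schmidt process. Write $\xi=c\,\psi_0e_0+\psi_Ie_I$, and
regard $\psi=(\psi_0,\psi_I)$ as four scalars with the Euclidean product
$\langle\cdot,\cdot\rangle$. For any metric variation,
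\begin{gather}
 \delta\ln\alpha=-\tfrac12n^an^b\delta g_{ab},\qquad
 \delta\ln\gamma=\gamma^{ab}\delta g_{ab},\nonumber\\
 \delta\beta^i=\alpha\gamma^{ij}n^a\delta g_{aj}.
\end{gather}
With $\delta g_{ab}=-2\nabla_{(a}\xi_{b)}$, the variation of the bracket in
Eq.~\eqref{eq:gauge} is
\begin{equation}
 c\,(e_0\psi_0-c\,e_I\psi_I)\,e_0+(e_0\psi_I-c\,e_I\psi_0)\,e_I+O(|\psi|).
\end{equation}

Let $A_I$ be the symmetric $4\times4$ matrix whose only nonzero entries are
$(A_I)_{0I}=(A_I)_{I0}=-c$. For a unit vector $s_I$, the matrix $s_IA_I$ has
norm $c$. Define
\begin{gather}
 q_0=e_0\psi,\quad q_I=e_I\psi,\quad|q|^2=|q_0|^2+\textstyle\sum_I|q_I|^2,
 \nonumber\\
 A^b=e_0^b+e_I^bA_I,\qquad Q=A^b\nabla_b\psi=q_0+A_Iq_I .
\end{gather}
Equation~\eqref{eq:lin} becomes
\begin{equation}
 \Box\psi=\mu Q+O(|q|+\mu|\psi|).\label{eq:psi}
\end{equation}
The error includes the variation of $H_0^a$ and the derivatives of $c$ and of
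the frame. The density $\en=|q|^2/\mu+\mu|\psi|^2$ is uniformly equivalent to
the integrand of $\mathcal E$.

\subsection*{The current}

Define
\begin{align}
 J^b={}&\frac4\mu\Big[\langle\nabla^b\psi,Q\rangle
 -\frac12\langle\nabla^d\psi,A^b\nabla_d\psi\rangle\Big]\nonumber\\
 &+\langle\psi,\nabla^b\psi\rangle-\frac\mu2\langle\psi,A^b\psi\rangle .
\end{align}
Its components are $O(\en)$. Since $A^b$ is symmetric, the square bracket has
divergence $\langle\Box\psi,Q\rangle+O(|q|^2)$. Using Eq.~\eqref{eq:psi}, the
terms $\pm\mu\langle\psi,Q\rangle$ from the second line cancel, and
\begin{equation}
 \nabla_bJ^b=4|Q|^2-|q_0|^2+\textstyle\sum_I|q_I|^2+O(\en).
\end{equation}
We have $|A_Iq_I|^2\le3c^2\sum_I|q_I|^2$, and so
$|q_0|^2\le2|Q|^2+\frac38\sum_I|q_I|^2$. It follows that
\begin{equation}
 \nabla_bJ^b\ge\tfrac14|q|^2-O(\en).\label{eq:bulk}
\end{equation}

Next let $\nu=-n^b\partial_br=2r/\sqrt{\Sigma(\Sigma+2r)}$, and let $|Dr|$ be
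the norm of the spatial gradient of $r$. From $g^{rr}=|Dr|^2-\nu^2=\Delta/\Sigma$
we find
\begin{equation}
 \frac{|Dr|^2}{\nu^2}=1+\frac{\Delta(\Sigma+2r)}{4r^2}
 \le\Big(\frac{r^2+1}{2r}\Big)^2 .
\end{equation}
The inequality is immediate for $\Delta<0$, and follows from $\Sigma\le r^2+a^2$
otherwise. With $c=1/(r+3)$ it gives $c|Dr|\le\nu/2$. Hence there is a constant
$\delta>0$ such that
\begin{equation}
 A^r\equiv A^b\partial_br\le-\nu/2\le-\delta
\end{equation}
as a quadratic form. The last term of $J^b$ thus contributes at least
$\delta\mu|\psi|^2/2$ to $J^r=J^b\partial_br$. Applying Young's inequality to
$\langle\psi,\nabla^r\psi\rangle$, we obtain
\begin{equation}
 J^r\ge\frac\delta4\,\mu|\psi|^2-\frac{C_2}{\mu}|q|^2.\label{eq:drift}
\end{equation}

\subsection*{Boundary terms}

Write $J=J^0e_0+J^Ie_I$. Then
\begin{align}
 -J^0&=\frac2\mu\big(|q|^2+2\langle q_0,A_Iq_I\rangle\big)
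 +\langle\psi,q_0\rangle+\frac\mu2|\psi|^2\nonumber\\
 &\ge\frac{|q|^2}{\mu}-|\psi||q|+\frac\mu2|\psi|^2\ge\frac\en6 ,\label{eq:pos}
\end{align}
where we used $2|\langle q_0,A_Iq_I\rangle|\le\sqrt3\,c|q|^2\le|q|^2/2$.

At a point of the inner boundary, rotate the spatial frame so that $e_1$ points
along $Dr$. The matrices $A_I$ remain symmetric with norm $c$. With
$p=q_0+q_1$, expansion gives
\begin{align}
 J^1-J^0={}&\frac2\mu\langle p,(1+A_1)p\rangle+\langle\psi,p\rangle
 +\frac\mu2\langle\psi,(1-A_1)\psi\rangle\nonumber\\
 &+\frac4\mu\sum_{I=2,3}\Big[\langle p,A_Iq_I\rangle
 +\frac12\langle q_I,(1-A_1)q_I\rangle\Big].
\end{align}
Each square bracket is at least $-c^2|p|^2/[2(1-c)]\ge-|p|^2/24$. Therefore
\begin{equation}
 J^1-J^0\ge\frac{|p|^2}{\mu}-|\psi||p|+\frac{3\mu}8|\psi|^2\ge0 .
\end{equation}
At $r=r_1$ we have $\Delta\le0$, so $\nu\ge|Dr|$, and
\begin{equation}
 J^r=(\nu-|Dr|)(-J^0)+|Dr|(J^1-J^0)\ge0.\label{eq:inner}
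\end{equation}

At $r=R$ we have $\psi=0$, so $\nabla_b\psi=\psi'\partial_br$ for some
$\psi'\in\mathbb R^4$. Since $g^{rr}>0$ there,
\begin{equation}
 J^r=\frac2\mu\,g^{rr}\langle\psi',A^r\psi'\rangle\le0.\label{eq:outer}
\end{equation}

\subsection*{The weighted estimate}

Let $\Omega=e^{\lambda r+\kappa t}$, with constants $\lambda,\kappa\ge0$.
Equations~\eqref{eq:bulk} and \eqref{eq:drift} give, for some constant $C_1$,
\begin{align}
 \Omega^{-1}\nabla_b(\Omega J^b)\ge{}&
 \Big[\frac14-\frac{C_1(1+\kappa)+C_2\lambda}{\mu}\Big]|q|^2\nonumber\\
 &+\Big[\frac{\delta\lambda}{4}-C_1(1+\kappa)\Big]\mu|\psi|^2 .
\end{align}
Choose
\begin{gather}
 \mu_0=\max\{1,\,4C_1(1+4C_2/\delta)\},\nonumber\\
 \kappa=\mu/\mu_0-1,\qquad\lambda=4C_1(1+\kappa)/\delta .
\end{gather}
Both brackets are then nonnegative. By the divergence theorem and
Eqs.~\eqref{eq:inner} and \eqref{eq:outer}, the integral
$\int\Omega\,(-J^t)\sqrt{-g}\,d^3x$ is nonincreasing in $t$. By
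Eq.~\eqref{eq:pos}, $-J^t=-J^0/\alpha$ is uniformly equivalent to $\en$. Hence
\begin{equation}
 \mathcal E(t)\le C_3\,e^{\lambda(R-1)-\kappa t}\,\mathcal E(0).
\end{equation}
This is the theorem, with $T=4C_1(R-1)/\delta$ and $C=C_3e^T$.\qed

\end{document}
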